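\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pf}{\noindent{\bf Proof }}

\title{\bf Product states, halfspace queries, and the quantum counterfeit coin problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the counterfeit coin problem one must find $k<N/2$ false coins among $N$ coins, using a balance that reports only whether its pans are level. Iwama, Nishimura, Raymond, and Teruyama gave a quantum algorithm with $O(k^{1/4})$ weighings and conjectured that it is optimal. We show that the quantum query complexity is $\Theta(\log (k+1))$, uniformly in $N$. The algorithm is explicit and can be made exact. The lower bound holds for a much stronger oracle, namely, one that tells on which side of an arbitrary hyperplane the hidden string lies.
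\end{abstract}

\section{Introduction}

Finding false coins with a beam balance is one of the oldest problems of combinatorial search. A classical algorithm needs $\Omega(k\log(N/k))$ weighings to find $k$ false coins among $N$, and the best known quantum algorithm uses $O(k^{1/4})$. In this paper we determine the quantum complexity of the problem up to a constant factor. It turns out to be logarithmic in $k$, so that the quantum speedup is exponential. Our algorithm moves along a one parameter family of product states, from a state that says almost nothing about the coins to a state that reveals them, at the cost of two weighings per step. The matching lower bound comes from the noise stability of halfspaces.

We begin with the model. The coins are indexed by $[N]=\{1,\ldots,N\}$, and we identify subsets of $[N]$ with vectors in $\{0,1\}^N$. The set of false coins is denoted by $x$. A {\em weighing} is a vector $q\in\{-1,0,1\}^N$ with $q_1+\cdots+q_N=0$. The coins with $q_i=1$ go on the left pan and those with $q_i=-1$ on the right pan. The weighing is {\em balanced} if $q\cdot x=0$ and {\em tilted} otherwise. A quantum algorithm alternates unitary maps not depending on $x$ with calls to the oracle
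$$
O_x\ket{q}=\begin{cases}\ \ \ket{q}&\text{if } q\cdot x=0,\\ -\ket{q}&\text{otherwise.}\end{cases}
$$
Each call counts as one weighing. Since $q=0$ is allowed, one call also implements the controlled oracle, and hence can add the answer to a qubit. The oracle does not distinguish $x$ from its complement, so we assume $1\leq k<N/2$. Let $Q(k,N)$ be the least number of weighings with which a quantum algorithm finds every $x$ of size $k$ with probability at least $2/3$. Let $Q_E(k,N)$ be the corresponding number for probability 1.

This model is due to Iwama, Nishimura, Raymond, and Teruyama {\bf\cite{inrt}}, the case $k=1$ going back essentially to Terhal and Smolin {\bf\cite{ts}}. It is shown in {\bf\cite{inrt}} that $Q_E(k,N)=O(k^{1/4})$, and it is conjectured there that $k^{1/4}$ is the true order of the quantum query complexity. As evidence, the authors prove the conjectured lower bound for algorithms that always put $\Omega(N)$ coins on the pans, and for algorithms that always divide the chosen coins between the pans uniformly at random. Belovs {\bf\cite{b}} records that no general lower bound was known, and we know of no later progress on either bound. In Section 3 we prove the following result, which disproves the conjecture. All implied constants in this paper are absolute, and we have not tried to optimize them.

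\begin{thm}\label{mt1}
Let $1\leq k<N/2$.

\noindent (i) There is a quantum algorithm that finds every $x$ with $|x|\leq k$, with probability at least $2/3$, using $O(\log(k+1))$ weighings and a number of other gates polynomial in $N$.

\noindent (ii) There is a quantum algorithm that finds every $x$ with $|x|=k$, with certainty, using $O(\log(k+1))$ weighings.
\end{thm}

We add some remarks on the proof. The algorithm enlarges, in superposition, a random set of coins whose status is known. This plan was used by Ambainis and Montanaro {\bf\cite{am}} for search with wildcards, where it takes about $\sqrt N$ steps. Here the known set grows by a constant factor in each step of a first phase, and the unknown set shrinks by a constant factor in each step of a second phase. The main point is that known coins can be used as counterweights. With their help the balance tests the equation $q\cdot x=c$ for a $c$ of our choice, and after a Fourier transform in $c$ this test becomes a reflection acting on the parameter of our family of states. Our pans are small at first and are never filled by a purely random division during these steps, so the restricted lower bounds of {\bf\cite{inrt}} do not apply.

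We now turn to lower bounds. A {\em halfspace} is a function $f:\{0,1\}^n\to\{0,1\}$ such that $f(z)=1$ if and only if $a\cdot z\geq b$, for some real vector $a$ and real number $b$. A {\em halfspace query} to a hidden string $z\in\{0,1\}^n$ is the unitary map $\ket{f}\mapsto(-1)^{f(z)}\ket{f}$, where $f$ ranges over all halfspaces. The following result is proved in Section 4.

\begin{thm}\label{mt2}
Suppose that a quantum algorithm makes $t$ halfspace queries to a uniformly random $z\in\{0,1\}^n$ and outputs, with probability at least $2/3$, a string within Hamming distance $n/4$ of $z$. Then $t\geq\frac{1}{160}\log_2n-1$.
\end{thm}

The closest related work concerns symmetric juntas, where a query $S$ to a hidden $k$-set $x$ returns a fixed Boolean function of $|S\cap x|$. Belovs {\bf\cite{b}} proved that $\Theta(k^{1/4})$ queries are needed when the function tests whether $|S\cap x|=\lfloor k/2\rfloor$, and that $O(k^{1/4})$ suffice when it is the majority function. Recently Krivcenko, Nguyen, and de Wolf {\bf\cite{knw}} showed that the answer for majority is $\Theta(\log k)$. They also showed that learning a linear threshold function on ${\mathbb R}^n$ to error $\varepsilon$ takes $\Theta(\log(n/\varepsilon))$ queries. Their oracles report a sign, which our balance does not, and the theorem of Belovs shows that replacing a sign by an equality test can cost exponentially. Their lower bounds concern majority queries to a hidden set, and real queries to a hidden vector that ranges over a sphere. Theorem \ref{mt2} allows arbitrary real weights while keeping the hidden vector Boolean, which is what we need.

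Together, the two theorems settle the counterfeit coin problem.

\begin{thm}\label{mt3}
For $1\leq k<N/2$, both $Q(k,N)$ and $Q_E(k,N)$ are $\Theta(\log(k+1))$. The same is true if the balance also reports which pan is heavier.
\end{thm}

\section{Three subroutines}

In this section and the next we write $w=|x|$ and assume $w\leq k<N/2$. The first two subroutines are given a coin $r$, and their guarantees hold when $r$ is genuine. For $A\subseteq[N]\setminus\{r\}$, let $A'$ be whichever of $A$ and $A\cup\{r\}$ has even size. A {\em bisection} of $A$ is a weighing that puts half of $A'$ on each pan. If $r$ is genuine, then every bisection of $A$ is tilted when $|A\cap x|$ is odd, and balanced when $A\cap x=\emptyset$.

\begin{lemma}\label{est}
With $O(\log(k+1))$ classical weighings one can produce a random integer $u$, $2\leq u\leq 2k$, with the following properties when $r$ is genuine. If $w=0$ then $u=2$. If $w\geq1$ then $w\leq u\leq1000w$ with probability at least $0.95$.
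\end{lemma}
\pf For each $i=1,\ldots,\max\{1,\lceil\log_2k\rceil\}$ do the following ten times: form $A$ by taking each coin other than $r$ independently with probability $2^{-i}$, and weigh a bisection of $A$. Put $u=2^i$ for the largest $i$ that gave a tilt, and $u=2$ if there was no tilt. The case $w=0$ is clear, so let $w\geq1$.

The probability that $u>1000w$ is at most $\sum_{2^i>1000w}10w2^{-i}\leq0.02$. Now let $i$ be the least positive integer with $2^i\geq w$. Then $2^i\leq2w$, so $|A\cap x|$ is odd with probability
$$\tfrac12\left(1-(1-2^{1-i})^w\right)\geq\tfrac12(1-e^{-1})>0.31.$$
Thus $u<w$ has probability at most $0.69^{10}<0.03$. $\Box$

\medskip
The next lemma deals with sets that contain boundedly many false coins. Its proof is the method of {\bf\cite{inrt}}, with repetition in place of amplitude amplification. Here and below we omit from the notation work registers that start in the state $\ket{0}$ and are in that state in the target vector.

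\begin{lemma}\label{few}
Let $K\geq1$ and $\delta>0$. There is a unitary circuit, controlled by a register holding a set $S\subseteq[N]$, whose number of weighings depends only on $K$ and $\delta$, and which maps $\ket{S}\ket{\emptyset}$ to within distance $\delta$ of $\ket{S}\ket{S\cap x}$ whenever $r$ is genuine and $|S\cap x|\leq K$.
\end{lemma}
\pf Choose $t$ with $2(K/(K+1))^{t/2}\leq\delta$. Controlled on a set $A\subseteq S\setminus\{r\}$, prepare $t$ copies of the uniform superposition of the bisections of $A$. Record the $t$ answers, change the sign if all are tilted, erase the answers, and undo the preparation. This takes $2t$ weighings.

If $|A\cap x|$ is odd the result is $-\ket{A}$. If $|A\cap x|=2b$, then the number of false coins on the left pan of a random bisection is hypergeometric, takes at most $2b+1\leq K+1$ values, and has $b$ as a most likely value. So all $t$ weighings are tilted with probability at most $(K/(K+1))^t$, and the result is within $\delta$ of $\ket{A}$. The errors for different $A$ are orthogonal. We have therefore implemented $\ket{A}\mapsto(-1)^{|A\cap x|}\ket{A}$ with error at most $\delta$ on every unit vector. As in the Bernstein--Vazirani algorithm {\bf\cite{bv}}, conjugating this map by Hadamard gates on the positions in $S\setminus\{r\}$ gives a map taking $\ket{\emptyset}$ to $\ket{S\cap x}$. $\Box$

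\medskip
Finally we need to check a proposed answer. A classical check of logarithmic cost also appears in {\bf\cite{inrt}}.

\begin{lemma}\label{check}
Given $y\subseteq[N]$ with $|y|\leq k$, one can decide whether $x\subseteq y$ with $O(\log(k+1))$ deterministic classical weighings.
\end{lemma}
\pf There are at least $k+1$ coins outside $y$. Divide them into $k+1$ nonempty piles of equal size and a remainder of at most $k$ coins. Put $s=\lfloor\log_2(k+1)\rfloor$. Group the piles after the first into consecutive blocks of $1,2,4,\ldots,2^{s-1}$ piles, followed by blocks whose sizes are the powers of two in the binary expansion of $k+1-2^s$. Weigh each block of $2^i$ piles against the first $2^i$ piles. Also weigh the remainder against the same number of coins from the piles.

If $x\subseteq y$ then all these weighings are balanced. Conversely, suppose they are all balanced and the first pile has $c$ false coins. By induction, the first $2^i$ piles have $2^ic$ false coins for $i\leq s$, and so does each block of $2^i$ piles. Thus $(k+1)c\leq k$, which gives $c=0$. The piles are therefore genuine, and so is the remainder. $\Box$

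\section{The product state algorithm}

In this section we prove Theorem \ref{mt1}. Give each coin a register $\C^5$, with orthonormal basis indexed by the five letters $0,1,+,-,*$. For $0\leq\sigma\leq1$ define
$$
\xi_\sigma(0)=\ket{0},\qquad
\xi_\sigma(1)=(1-\sigma)\ket{0}+\sqrt{1-(1-\sigma)^2}\,\ket{1},\qquad
\Xi_\sigma(x)=\bigotimes_{i=1}^N\xi_\sigma(x_i).
$$
Note that $\Xi_0(x)$ does not depend on $x$, while $\Xi_1(x)=\ket{x}$. We shall make repeated use of the following observation.

\medskip
\noindent (A) Let $\eta(0),\eta(1)\in\C^5$ be unit vectors with inner product $1-\sigma$. Then some unitary map of $\C^5$ takes $\xi_\sigma(b)$ to $\eta(b)$ for both $b=0$ and $b=1$. Applying it to every coin, we can pass from $\Xi_\sigma(x)$ to $\bigotimes_i\eta(x_i)$, and back, without any weighing.

\begin{lemma}\label{cont}
For $\sigma,\tau\in[0,1]$ we have $\|\Xi_\sigma(x)-\Xi_\tau(x)\|^2\leq2w|\sigma-\tau|$.
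\end{lemma}
\pf Write $1-\sigma=\cos\beta$ and $1-\tau=\cos\beta'$ with $\beta,\beta'\in[0,\pi/2]$, and put $\Delta=|\beta-\beta'|$. The left side is $2(1-\cos^w\Delta)\leq2w(1-\cos\Delta)$, and
$$
1-\cos\Delta=2\sin^2\frac{\Delta}{2}\leq2\sin\frac{\Delta}{2}\,\sin\frac{\beta+\beta'}{2}=|\sigma-\tau|.\quad\Box
$$

Fix a positive integer $m\geq w$, put $M=4m$, and add an {\em index register} $\C^M$ with basis $\ket{g}$, $g\in\Z_M$. For an interval $I=[a,b]\subseteq[0,1]$ define
$$
\Phi_I(x)=\frac{1}{\sqrt m}\sum_{j=0}^{m-1}\ket{j}\otimes\Xi_{a+j(b-a)/m}(x).
$$
The algorithm will move $I$ from near 0 to near 1. A single step has two parameters $\alpha$ and $p$, subject to
\begin{equation}\label{par}
0<p\leq\alpha,\qquad\alpha+2p\leq1.
\end{equation}
Put $\zeta=\exp(2\pi\sqrt{-1}/M)$. For $g\in\Z_M$ and $b\in\{0,1\}$ define the unit vector
$$
\varphi_g(b)=\sqrt{1-\alpha-p}\,\ket{*}+\sqrt{\alpha}\,\ket{b}
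+\sqrt{p/2}\,\left(\zeta^{gb}\ket{+}+\zeta^{-gb}\ket{-}\right).
$$
We have
\begin{equation}\label{sg}
\langle\varphi_g(0),\varphi_g(1)\rangle=1-\sigma(g),\quad\mbox{where}\quad
\sigma(g)=\alpha+p\left(1-\cos\frac{2\pi g}{M}\right).
\end{equation}
Define a linear isometry $V_x:\C^M\to\C^M\otimes(\C^5)^{\otimes N}$ by
$$V_x\ket{g}=\ket{g}\otimes\bigotimes_{i=1}^N\varphi_g(x_i).$$
Let $v_c=M^{-1/2}\sum_g\zeta^{gc}\ket{g}$, $c\in\Z_M$, be the Fourier basis of $\C^M$. Let $R$ be the reflection that negates $v_0$ and fixes the other $v_c$. The next lemma says that one weighing carries out $R$ on the image of $V_x$.

\begin{lemma}\label{refl}
There is a unitary circuit with one weighing whose action $Z_x$ on input $x$ satisfies
$$\|Z_xV_xf-V_xRf\|\leq4\,|\langle v_0,f\rangle|\,e^{-\alpha w/8},\qquad f\in\C^M.$$
\end{lemma}
\pf For a word $\omega\in\{0,1,+,-,*\}^N$ define $q(\omega)\in\{-1,0,1\}^N$ to be $1$ at the letters $+$, $-1$ at the letters $-$, and $0$ elsewhere. This vector need not be a weighing. Let $P_x$ be the distribution on words with independent letters in which $\omega_i$ equals $x_i,+,-,*$ with probabilities $\alpha,\,p/2,\,p/2,\,1-\alpha-p$, respectively. Expanding the tensor product gives
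\begin{equation}\label{exp}
V_xv_c=\sum_\omega\sqrt{P_x(\omega)}\;v_{c+q(\omega)\cdot x}\otimes\ket{\omega}.
\end{equation}

We define $Z_x$ on the basis vectors $v_c\otimes\ket{\omega}$, taking $c$ to be an integer with $-M/2<c\leq M/2$. Put $d=\sum_iq(\omega)_i-c$. Call $(c,\omega)$ {\em feasible} if $\omega$ has at least $|c|$ letters 1 and at least $|d|$ letters 0. In this case obtain $q'$ from $q(\omega)$ by placing $-\mathrm{sgn}(c)$ at the first $|c|$ letters 1 and $-\mathrm{sgn}(d)$ at the first $|d|$ letters 0. Then
$$\sum_iq'_i=\sum_iq(\omega)_i-c-d=0,$$
so $q'$ is a weighing. If $(c,\omega)$ is not feasible, put $q'=0$. The circuit computes $q'$, calls $O_x$ on it, erases $q'$, and multiplies by $-1$ if $(c,\omega)$ is feasible. Thus $Z_x$ negates $v_c\otimes\ket{\omega}$ if $(c,\omega)$ is feasible and $q'\cdot x=0$, and fixes it otherwise.

If $P_x(\omega)>0$ then the letters 1 of $\omega$ are at false coins and the letters 0 are at genuine coins. Hence $q'\cdot x=q(\omega)\cdot x-c$ in the feasible case. Also $|q(\omega)\cdot x|\leq w<M/2$. It now follows from (\ref{exp}) that $Z_xV_xv_c=V_xv_c$ for $c\neq0$, and that
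\begin{equation}\label{err}
\|Z_xV_xv_0+V_xv_0\|=2\sqrt{\theta},
\end{equation}
where $\theta$ is the $P_x$-probability that $(q(\omega)\cdot x,\omega)$ is not feasible.

It remains to bound $\theta$. For this pair, $c$ is the sum of the $q(\omega)_i$ over the false coins and $d$ is their sum over the genuine coins. For a sign $s=\pm1$, put $Y_i=-1$ if $\omega_i\in\{0,1\}$ and $Y_i=s\,q(\omega)_i$ otherwise. If the pair is not feasible then $\sum_{i\in F}Y_i>0$ for one of the two signs $s$ and one of the two sets $F=x$, $F=[N]\setminus x$. Both sets have at least $w$ elements. The $Y_i$ are independent and, since $p\leq\alpha$,
$$
{\mathbb E}\,2^{Y_i}=1+\frac p2-\frac12\left(\alpha+\frac p2\right)\leq1-\frac{\alpha}{4}.
$$
Markov's inequality, applied to $\prod_{i\in F}2^{Y_i}$, gives $\theta\leq4e^{-\alpha w/4}$. The result follows from (\ref{err}) on expanding $f$ in the Fourier basis. $\Box$

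\medskip
We can now describe a step of the algorithm. It uses the familiar fact that one reflection suffices for exact quantum search when a quarter of the items are marked {\bf\cite{bbht}}.

\begin{thm}\label{step}
Assume $(\ref{par})$, and let $I,J\subseteq[\alpha,\alpha+2p]$ be closed intervals of length at least $p$. There is a unitary circuit with two weighings that maps $\Phi_I(x)$ to within distance
$$4e^{-\alpha w/8}+3\sqrt{w/m}$$
of $\Phi_J(x)$, for every $x$ with $w\leq m$ and $w<N/2$.
\end{thm}
\pf Write $I=[a,b]$ and $\sigma_j=a+j(b-a)/m$, $0\leq j<m$. The numbers $\sigma(0),\ldots,\sigma(M/2)$ of (\ref{sg}) increase from $\alpha$ to $\alpha+2p$ in steps of at most $2\pi p/M$. Let $g_j\in\{0,\ldots,M/2-1\}$ satisfy $\sigma(g_j)\leq\sigma_j<\sigma(g_j+1)$, and put
$$
\iota(j)=\begin{cases}g_j&\text{if $j$ is even},\\ -g_j-1&\text{if $j$ is odd}.\end{cases}
$$
We have $\sigma_{j+2}-\sigma_j\geq2p/m=8p/M>2\pi p/M$, so $g_{j+2}>g_j$. The even and odd $j$ go to disjoint halves of $\Z_M$. Thus $\iota$ is injective, and its image $A$ has $m$ elements. Since $\sigma(-g)=\sigma(g)$ we also have
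$$|\sigma(\iota(j))-\sigma_j|\leq2\pi p/M\leq\pi/M.$$
Put $f_A=m^{-1/2}\sum_{g\in A}\ket{g}$. Let $U_I$ be the unitary map that first applies to the index register a permutation extending $\iota$, and then, controlled on $g$, takes $\xi_{\sigma(g)}(0),\xi_{\sigma(g)}(1)$ to $\varphi_g(0),\varphi_g(1)$ at every coin. This is possible by (A) and (\ref{sg}), and uses no weighing. By Lemma \ref{cont},
\begin{equation}\label{round}
\|U_I\Phi_I(x)-V_xf_A\|\leq\sqrt{2\pi w/M}\leq\tfrac32\sqrt{w/m}.
\end{equation}
In the same way $J$ gives a set $B$, a vector $f_B$, and a unitary map $U_J$ satisfying (\ref{round}).

Now $\langle v_0,f_A\rangle=1/2$, so $Rf_A=f_A-v_0$ has coordinates $M^{-1/2}$ on $A$ and $-M^{-1/2}$ off $A$. The same holds for $B$. Hence there is a diagonal matrix $D$ with entries $\pm1$ such that $DRf_A=Rf_B$, that is,
$$RDRf_A=f_B.$$
Let $D$ also act on the index register. Being diagonal, it satisfies $DV_x=V_xD$. Both $f_A$ and $Rf_B$ have inner product $\pm1/2$ with $v_0$, so two applications of Lemma \ref{refl} give
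$$\|Z_xDZ_xV_xf_A-V_xf_B\|\leq4e^{-\alpha w/8}.$$
Together with (\ref{round}) for $I$ and $J$, this shows that $U_J^{-1}Z_xDZ_xU_I$ is the required circuit. $\Box$

\medskip
\pf {\bf of Theorem \ref{mt1}} We describe a {\em trial}, which uses $O(\log(k+1))$ weighings and outputs $x$ with probability at least $0.4$. Let $C$ be a large absolute constant, to be fixed below. Choose a coin $r$ uniformly at random and obtain $u$ from Lemma \ref{est}. The rest of the trial is defined, and uses $O(\log u)$ weighings, whatever $r$ and $u$ may be. For its analysis we assume that $r$ is genuine and that either $w\leq u\leq1000w$, or $w=0$ and $u=2$. This has probability at least $0.95/2$.

If $u<3C$, apply Lemma \ref{few} with $S=[N]$, $K=3C$, $\delta=1/100$, and measure. This gives $x$ with probability at least $0.98$. Now let $u\geq3C$. Choose $n_1\geq0$ so that $a_0=\frac13(\frac23)^{n_1}$ satisfies
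$$C\leq a_0u<3C/2.$$
Put $n_2=\lceil\log_2u\rceil+2$, $\nu=n_1+1+n_2$, and $m=(150\nu)^2u$. Note that $\nu=O(\log u)$.

The first task is to prepare $\Phi_{[a_0,2a_0]}(x)$. Put $\sigma_j=a_0(1+j/m)$, and prepare without weighing the state
$$
\frac{1}{\sqrt m}\sum_{j=0}^{m-1}\ \sum_{S\subseteq[N]}
\sqrt{\sigma_j^{|S|}(1-\sigma_j)^{N-|S|}}\;\ket{j}\ket{S}\ket{\emptyset}.
$$
Suppose we could replace $\ket{S}\ket{\emptyset}$ by $\ket{S}\ket{S\cap x}$ in every term. For each $j$ we would get a product state in which the two qubits of coin $i$ are in the state $\sqrt{1-\sigma_j}\,\ket{0,0}+\sqrt{\sigma_j}\,\ket{1,x_i}$. The two possible values of this vector have inner product $1-\sigma_j$. Embedding $\C^4$ in $\C^5$ and using (A), we would get $\Phi_{[a_0,2a_0]}(x)$. We make the replacement approximately, by Lemma \ref{few} with $\delta=1/100$ and $K=3\cdot200^2C$. For each $j$ the mean of $|S\cap x|$ is $\sigma_jw<3C$, so the terms with $|S\cap x|>K$ have total norm at most $1/200$. The errors for different $(j,S)$ are orthogonal, so the total error is at most $1/100+2/200=1/50$. This takes $O(1)$ weighings.

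Next apply Theorem \ref{step} $\nu$ times, in the following order.

\smallskip
\noindent (a) For $a=(3/2)^ia_0$, $i=0,\ldots,n_1-1$, pass from $[a,2a]$ to $[3a/2,3a]$, with $\alpha=p=a$.

\smallskip
\noindent (b) Pass from $[1/3,2/3]$ to $[2/3,1]$, with $\alpha=p=1/3$.

\smallskip
\noindent (c) For $h=2^{-i}/3$, $i=0,\ldots,n_2-1$, pass from $[1-h,1]$ to $[1-h/2,1]$, with $\alpha=1-h$ and $p=h/2$.

\smallskip
\noindent In each case the hypotheses of Theorem \ref{step} hold, and each step starts at the interval where the previous one ends. These steps take $2\nu$ weighings. As they are unitary, their errors add. Since $u/1000\leq w\leq u$, the sum of these errors is at most
$$
4\sum_{i\geq0}e^{-(3/2)^iC/8000}+4(n_2+1)e^{-u/24000}+3\nu\sqrt{u/m}.
$$
The last term is $1/50$. The first two tend to 0 as $C\to\infty$, uniformly in $u\geq3C$. Fix $C$ so that their sum is at most $1/50$.

The final state is then within $3/50$ of $\Phi_{[1-h,1]}(x)$, where $h=2^{-n_2}/3\leq1/(12u)$. Measure the coin registers. In the state $\Phi_{[1-h,1]}(x)$ the outcome is $x$ with probability at least $(1-h^2)^w\geq143/144$. In the actual state it is therefore $x$ with probability at least $(\sqrt{143/144}-3/50)^2>0.87$. So a trial succeeds with probability at least $0.87\cdot0.95/2>0.4$.

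(i) Run three trials. Among the outputs that are sets $y$ with $|y|\leq k$ and $x\subseteq y$, as decided by Lemma \ref{check}, return a smallest one. This is $x$ if some trial succeeded, which has probability at least $1-0.6^3>2/3$. As for the other gates, we have $M=O(k\log^2(k+1))$. Each of the polynomially many operations between weighings is a polynomial time reversible computation, a unitary map on a space of dimension $O(M)$, or the preparation of a uniform superposition of bisections. Each of these has a circuit of size polynomial in $N$.

(ii) Relabel the coins by a uniformly random permutation, run one trial, and undo the relabeling in the output. The success probability is now the same for all $x$ of size $k$, and so is a known number $\rho(k,N)\geq0.4$. Replace random choices by superpositions and defer all measurements. An output $y$ is correct if and only if $|y|=k$ and $x\subseteq y$, and Lemma \ref{check} tests this without error. By exact amplitude amplification (Theorem 4 in {\bf\cite{bhmt}}), a measurement free algorithm with known success probability $\rho$ can be made to succeed with certainty using $O(\rho^{-1/2})$ calls to the algorithm, its inverse, and the test. This last device is used in the same way in {\bf\cite{inrt}}. $\Box$

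\section{Halfspace queries}

In this section we prove Theorems \ref{mt2} and \ref{mt3}. We use the adversary method {\bf\cite{a}} in its spectral form {\bf\cite{bss}}, with a matrix that gives equal weight to each scale of distances. Matrices of this kind were used for ordered search in {\bf\cite{hns}} and for majority juntas in {\bf\cite{knw}}. Our task is to show that a single halfspace cannot make progress on many scales at once. We start with a form of the standard bound on the total influence of a halfspace (see {\bf\cite{o}}).

\begin{lemma}\label{chain}
Let $g$ be a halfspace on $\{0,1\}^m$. The expected number of times that $g$ changes value along a uniformly random maximal chain of subsets of $[m]$ is at most $\frac{\pi}{2}\sqrt m$.
\end{lemma}
\pf For $0<t<1$ let $X\in\{0,1\}^m$ have independent coordinates of mean $t$, and let $I_i(t)$ be the probability that changing $X_i$ changes $g(X)$. Generate the chain by inserting the elements at independent uniform times in $[0,1]$. The required expectation is then $\int_0^1\sum_iI_i(t)\,dt$. Now $g$ is monotone in each coordinate. Put $s_i=1$ if it is nondecreasing in coordinate $i$, and $s_i=-1$ otherwise. By the Cauchy--Schwarz inequality,
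$$
t(1-t)\sum_iI_i(t)=\mathrm{Cov}\Big(g(X),\sum_is_iX_i\Big)\leq\tfrac12\sqrt{mt(1-t)}.
$$
The result follows since $\int_0^1(t(1-t))^{-1/2}dt=\pi$. $\Box$

\medskip
Let $T_p$ be the symmetric stochastic matrix on $\{0,1\}^n$ that flips each bit independently with probability $p$. For $0<\varepsilon\leq1/4$ put
$$K_\varepsilon=\frac1\varepsilon\int_0^\varepsilon T_p\,dp.$$
The next lemma says that, from any starting point, coarse noise leads to a point where fine noise is unlikely to cross a given hyperplane. The grouping of coordinates in its proof is adapted from Peres's proof of the noise stability of halfspaces {\bf\cite{p}}.

\begin{lemma}\label{cross}
Let $f$ be a halfspace on $\{0,1\}^n$ and let $0<\eta\leq\varepsilon\leq1/4$. For every $z\in\{0,1\}^n$,
$$
\sum_{y,y':\ f(y)\neq f(y')}K_\varepsilon(z,y)K_\eta(y,y')\leq8\sqrt{\eta/\varepsilon}.
$$
\end{lemma}
\pf Flipping coordinates preserves halfspaces, so we may take $z=0$. Let $U_1,\ldots,U_n$ be independent and uniform on $[0,1]$. Put
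$$Y_a=\{l:U_l\leq a\},\qquad\rho(a,b)=\Pr[f(Y_a)\neq f(Y_b)].$$
Note that $\rho$ satisfies the triangle inequality. We claim that
\begin{equation}\label{claim}
\int_0^\varepsilon\rho(p,p+h)\,dp\leq\frac{\pi}{\sqrt2}\sqrt{h\varepsilon},\qquad0<h\leq\varepsilon.
\end{equation}
Put $m=\lceil\varepsilon/h\rceil\leq2\varepsilon/h$ and fix $a\in[0,h]$, so that $a+mh\leq3/4$. For $i=1,\ldots,m$ let $G_i=Y_{a+ih}\setminus Y_{a+(i-1)h}$. Given $Y_a,G_1,\ldots,G_m$, which are disjoint, the function $S\mapsto f(Y_a\cup\bigcup_{i\in S}G_i)$ is a halfspace on $\{0,1\}^m$. The joint distribution of these sets is unchanged by permuting the $G_i$. So Lemma \ref{chain} gives
$$\sum_{i=1}^m\rho(a+(i-1)h,\,a+ih)\leq\frac\pi2\sqrt m.$$
Integrating over $a\in[0,h]$ proves (\ref{claim}).

Now fix $p\leq\varepsilon$ and $\delta\leq\eta$. Draw $y$ from $T_p(0,\cdot)$ and $y'$ from $T_\delta(y,\cdot)$. Put $p'=p+(1-2p)\delta$ and $p''=p+(1-p)\delta$. The pair $(y,y\cup y')$ is distributed as $(Y_p,Y_{p''})$, and the pair $(y',y\cup y')$ as $(Y_{p'},Y_{p''})$. Hence
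$$\Pr[f(y)\neq f(y')]\leq\rho(p,p'')+\rho(p',p'')\leq2\rho(p,p'')+\rho(p,p').$$
Average over $\delta$ and $p$, substituting $h=(1-p)\delta$ in the first term and $h=(1-2p)\delta$ in the second. Since $\frac{2}{1-p}+\frac{1}{1-2p}\leq5$, the sum in the lemma is at most
$$
\frac{5}{\varepsilon\eta}\int_0^\eta\!\int_0^\varepsilon\rho(p,p+h)\,dp\,dh
\leq5\cdot\frac{\pi}{\sqrt2}\cdot\frac23\sqrt{\eta/\varepsilon}\leq8\sqrt{\eta/\varepsilon}.\quad\Box
$$

Put $\ell=\lfloor\log_4n\rfloor$ and
$$\Gamma=\sum_{j=1}^{\ell}K_{4^{-j}}.$$
For a halfspace $f$ let $D_f$ be the diagonal matrix with entries $(-1)^{f(z)}$. We shall use the Cotlar--Stein lemma (see Chapter VII of {\bf\cite{s}}) in the following form: if $A_1,\ldots,A_\ell$ are real symmetric matrices and $\|A_iA_j\|\leq c(i-j)^2$ for all $i,j$, where $c\geq0$, then $\|\sum_jA_j\|\leq\sum_{d\in\Z}c(d)$.

\begin{lemma}\label{comm}
For every halfspace $f$ we have $\|D_f\Gamma D_f-\Gamma\|\leq40$.
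\end{lemma}
\pf Obtain $A_j$ from $K_{4^{-j}}$ by replacing by 0 the entries $(y,y')$ with $f(y)=f(y')$. Then $D_f\Gamma D_f-\Gamma=-2\sum_jA_j$. Let $i\leq j$. The matrix $A_iA_j$ is nonnegative. Its row sums are at most $8\cdot2^{i-j}$ by Lemma \ref{cross}. Its column sums are at most 1, since it is bounded entrywise by a doubly stochastic matrix. The squared norm of a nonnegative matrix is at most the product of its largest row sum and its largest column sum. As $A_jA_i$ is the transpose of $A_iA_j$, we may take $c(d)=(8\cdot2^{-|d|})^{1/4}$ in the Cotlar--Stein lemma. Finally,
$$\sum_{d\in\Z}c(d)=8^{1/4}\,\frac{1+2^{-1/4}}{1-2^{-1/4}}<20.\quad\Box$$

\pf {\bf of Theorem \ref{mt2}} We may assume that $n\geq200$, the bound being trivial otherwise, and that the algorithm measures only at the end. Let $\Psi_s(z)$ be its state on input $z$ after $s$ queries and the unitary map that follows them. Regard $\Psi_s$ as a unit vector in the space of vector valued functions on $\{0,1\}^n$, with the uniform probability measure. The matrix $\Gamma$ acts on this space through the variable $z$. Put $W_s=\langle\Psi_s,\Gamma\Psi_s\rangle$.

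Since $\Psi_0$ is constant, $W_0=\ell$. Unitary maps not depending on $z$ commute with $\Gamma$. A query acts as $D_f$ on the subspace where the query register holds $f$, and $\Gamma$ preserves these subspaces. So Lemma \ref{comm} gives
\begin{equation}\label{prog}
W_t\geq\ell-40t.
\end{equation}

We now bound $W_t$ from above. The character $\chi_S(z)=(-1)^{|S\cap z|}$ is an eigenvector of $T_p$ with eigenvalue $(1-2p)^{|S|}$. Its eigenvalue for $\Gamma$ is therefore at most $\ell$, and is also at most
$$\sum_{j=1}^\ell\frac{4^j}{2(|S|+1)}\leq\frac{2n}{3(|S|+1)},$$
which is less than 34 if $|S|>n/50$. Expand $\Psi_t=\sum_S\chi_S\psi_S$, where $\sum_S\|\psi_S\|^2=1$. Write $\Psi_t=\Psi'+\Psi''$, where $\Psi'$ consists of the terms with $|S|\leq n/50$.

Let $\Pi_y$ be the projection corresponding to the output $y$. Let $\Pi$ be the projection that acts at $z$ as the sum of the $\Pi_y$ with $y$ within distance $n/4$ of $z$. By hypothesis $\|\Pi\Psi_t\|^2\geq2/3$. Let $B(\lambda)$ be the number of points in a Hamming ball of radius $\lambda n$. For $\lambda\leq1/2$ we have $B(\lambda)\leq2^{nH(\lambda)}$, where $H$ is the binary entropy. By the Cauchy--Schwarz inequality, $\|\Pi_y\Psi'(z)\|^2\leq B(1/50)\sum_S\|\Pi_y\psi_S\|^2$ for all $y,z$. Summing over the pairs $y,z$ at distance at most $n/4$ gives
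$$\|\Pi\Psi'\|^2\leq2^{-n}B(1/4)B(1/50)\leq2^{-n/25}\leq\frac{1}{256},$$
because $H(1/4)+H(1/50)<0.96$. Hence $\|\Psi''\|\geq\sqrt{2/3}-1/16>1/\sqrt2$, and so
$$W_t\leq\ell\,\|\Psi'\|^2+34\,\|\Psi''\|^2\leq\ell/2+34.$$
Comparing with (\ref{prog}) we get $t\geq(\ell-68)/80\geq\frac{1}{160}\log_2n-1$. $\Box$

\medskip
\pf {\bf of Theorem \ref{mt3}} We have $Q(k,N)\leq Q_E(k,N)=O(\log(k+1))$ by Theorem \ref{mt1}(ii). A balance that reports the heavier pan simulates $O_x$ with at most two calls, so the upper bound holds for it too.

For the lower bound, associate to $z\in\{0,1\}^k$ the set of false coins
$$x=(z_1,\ldots,z_k,\,1-z_1,\ldots,1-z_k,\,0,\ldots,0)\in\{0,1\}^N.$$
It has size $k$ and determines $z$. For a weighing $q$, the integer $q\cdot x$ is an affine function of $z$. Its sign is determined by the two halfspaces $q\cdot x\geq0$ and $q\cdot x\geq1$. So a weighing on either kind of balance can be simulated by at most four halfspace queries to $z$, two to compute the answer and two to erase the work. By Theorem \ref{mt2} at least $\frac{1}{640}\log_2k-\frac14$ weighings are needed. At least one weighing is always needed, and the result follows. $\Box$

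\medskip
The same simulation, with $k=n$ and $N=2n+1$, turns Theorem \ref{mt1}(ii) into an algorithm that finds any $z\in\{0,1\}^n$ with certainty using $O(\log(n+1))$ halfspace queries. Thus Theorem \ref{mt2} is also sharp up to a constant factor.

\begin{thebibliography}{99}

\bibitem{a} A. Ambainis, Quantum lower bounds by quantum arguments, {\em J. Comput. System Sci.} 64 (2002), 750--767.

\bibitem{am} A. Ambainis and A. Montanaro, Quantum algorithms for search with wildcards and combinatorial group testing, {\em Quantum Inf. Comput.} 14 (2014), 439--453.

\bibitem{bss} H. Barnum, M. Saks, and M. Szegedy, Quantum query complexity and semi-definite programming, {\em Proc. 18th IEEE Conference on Computational Complexity} (2003), 179--193.

\bibitem{b} A. Belovs, Quantum algorithms for learning symmetric juntas via the adversary bound, {\em Comput. Complexity} 24 (2015), 255--293.

\bibitem{bv} E. Bernstein and U. Vazirani, Quantum complexity theory, {\em SIAM J. Comput.} 26 (1997), 1411--1473.

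\bibitem{bbht} M. Boyer, G. Brassard, P. H{\o}yer, and A. Tapp, Tight bounds on quantum searching, {\em Fortschr. Phys.} 46 (1998), 493--505.

\bibitem{bhmt} G. Brassard, P. H{\o}yer, M. Mosca, and A. Tapp, Quantum amplitude amplification and estimation, {\em Contemp. Math.} 305 (2002), 53--74.

\bibitem{hns} P. H{\o}yer, J. Neerbek, and Y. Shi, Quantum complexities of ordered searching, sorting, and element distinctness, {\em Algorithmica} 34 (2002), 429--448.

\bibitem{inrt} K. Iwama, H. Nishimura, R. Raymond, and J. Teruyama, Quantum counterfeit coin problems, {\em Theoret. Comput. Sci.} 456 (2012), 51--64; arXiv:1009.0416.

\bibitem{knw} A. Krivcenko, T. Nguyen, and R. de Wolf, Fast quantum algorithms for learning linear threshold functions, arXiv:2609.40331 (2026).

\bibitem{o} R. O'Donnell, {\em Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{p} Y. Peres, Noise stability of weighted majority, arXiv:math/0412377 (2004).

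\bibitem{s} E. M. Stein, {\em Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{ts} B. M. Terhal and J. A. Smolin, Single quantum querying of a database, {\em Phys. Rev. A} 58 (1998), 1822--1826.

\end{thebibliography}

\end{document}
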